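\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\dist}{dist}
\def\LL{\mathbb{L}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\bA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\II{\mathbb{I}_s}
\def\F{\mathscr{F}}
\def\N{\mathscr{N}}
\def\B{\mathscr{B}}
\def\D{\mathscr{D}}
\def\R{\mathscr{R}}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\per{{\rm per}}
\def\se{{\rm se}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Every Legendre-Hadamard elasticity tensor is obtained by homogenization of two isotropic phases}
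\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which tensors arise by periodic homogenization of weakly coercive elastic energies, in any dimension $N\geq2$. The Legendre-Hadamard inequality, which is known to be necessary, is the only restriction. More precisely, there are two strongly elliptic isotropic materials such that every Legendre-Hadamard tensor of norm at most one is exactly the homogenized tensor of a periodic mixture $\LL$ of these two materials with $\Lambda(\LL)\geq0$ and $\Lambda_\per(\LL)>0$. In particular, strong ellipticity can be lost in all rank-one directions at once. We also prove that these two coercivity conditions always imply Mosco convergence of the energies in $L^2$. As a consequence, there is a three-dimensional two-phase composite whose elastic waves converge to solutions of Maxwell's equations: an isotropic labile aether.
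\end{abstract}

\section{Introduction}
Let $\Om$ be a bounded domain of $\RR^N$, $N\ge2$, and let $\LL$ be a bounded symmetric tensor-valued function with period cell $Y:=(-\frac12,\frac12)^N$. We are concerned with the possible limits as $\ep\to0$ of the elastic energy
\begin{equation}\label{Fep}
\F^\ep(u):=\int_\Om\LL(x/\ep)\nabla u:\nabla u\,dx,\qquad u\in H^1_0(\Om;\RR^N),
\end{equation}
when the phases are strongly elliptic but not all positive definite. Geymonat, M\"uller and Triantafyllidis \cite{GMT} showed that the relevant quantities are
\[
\Lambda(\LL):=\inf_{u\in C^\infty_c(\RR^N;\RR^N)}\frac{\int_{\RR^N}\LL\nabla u:\nabla u\,dy}{\int_{\RR^N}|\nabla u|^2\,dy},
\qquad
\Lambda_\per(\LL):=\inf_{u\in H^1_\per(Y;\RR^N)}\frac{\int_Y\LL\nabla u:\nabla u\,dy}{\int_Y|\nabla u|^2\,dy}.
\]
The tensor $\LL$ is called weakly coercive if $\Lambda(\LL)\geq0$. Under the conditions
\begin{equation}\label{GMTcond}
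\Lambda(\LL)\geq0\quad\mbox{and}\quad\Lambda_\per(\LL)>0,
\end{equation}
they proved that $\F^\ep$ $\Gamma$-converges weakly in $H^1_0$ to the energy of the constant tensor
\begin{equation}\label{L0}
\LL^0M:M:=\inf\left\{\int_Y\LL(M+\nabla u):(M+\nabla u)\,dy,\ u\in H^1_\per(Y;\RR^N)\right\}.
\end{equation}
This tensor satisfies the Legendre-Hadamard inequality
\begin{equation}\label{LH}
\alpha_\se(\LL^0):=\min\big\{\LL^0(\xi\otimes\xi'):(\xi\otimes\xi'),\ |\xi|=|\xi'|=1\big\}\geq0,
\end{equation}
and strong ellipticity is said to be lost when equality holds.

For isotropic phases the known examples of such a loss are laminates, and go back to Guti\'errez \cite{Gut}. His planar example was placed in the setting \eqref{GMTcond} by Briane and Francfort \cite{BF1}. For the two phases of that example, Francfort and Gloria \cite{FG} proved that a macroscopically isotropic matrix-inclusion composite remains strongly elliptic, and Gloria and Ruf \cite{GR} proved that the laminate is essentially the only geometry which degenerates. In dimension three, Briane and Pallares-Mart\'in \cite{BP} justified Guti\'errez' rank-two laminate of three materials, which degenerates in the direction $e_3\otimes e_3$. In all these works weak coercivity comes from the translation method, that is from a pointwise inequality which for $N=3$ reads
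\begin{equation}\label{transl}
\LL(y)M:M+D:\Cof(M)\geq0\quad\forall\,M\in\RR^{3\times3},\quad\mbox{with a constant matrix }D.
\end{equation}

These results present the loss of ellipticity as an exceptional and directional phenomenon, and a loss in every rank-one direction is regarded in the introduction of \cite{GR} as mechanically unlikely. A related question is whether one can produce the labile aether of Cauchy and Kelvin, the isotropic material with $\lambda+2\mu=0$ which carries no longitudinal waves. Briane and Francfort \cite{BF2} obtained a planar anisotropic version, which blocks these waves in one direction.

\par\bigskip
We show here that \eqref{LH} is the only constraint on $\LL^0$. One fixed pair of strongly elliptic isotropic phases produces, through mixtures satisfying \eqref{GMTcond}, all the Legendre-Hadamard tensors of a prescribed ball (see Theorem~\ref{main}). The realization is exact, with a finite contrast and a single period cell. It includes $\LL^0=0$, the isotropic labile aether, and tensors which are out of reach of \eqref{transl}. The negative bulk modulus of one of the phases may be taken arbitrarily close to the limit allowed by the translation method, which for $N=2$ is the value considered in \cite{BF1,FG,GR}.

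When $\LL^0$ degenerates, the energy gives no bound in $H^1_0$, and the convergence of \cite{GMT} says nothing about solutions. This was remedied in \cite{BF2} for Guti\'errez' planar phases in certain geometries. We prove that \eqref{GMTcond} alone implies Mosco convergence in $L^2$ (see Theorem~\ref{mosco}). So the tensors that we realize do govern the limit of the wave equation.

For positive definite tensors the realization problem was solved, with phases of diverging contrast, by Milton and Cherkaev \cite{MC} and by Camar-Eddine and Seppecher \cite{CS}. We borrow from the latter, and from \cite{MS,GMO}, the synthesis of linear constraints by frameworks of bars. The stabilization of an inclusion with negative bulk modulus by a stiff coating is due to Drugan \cite{Dru}; see \cite{KM} for bounds on such composites. Our composite uses these inclusions as negative springs which cancel the stiffness of the rest of the cell. The main difficulty is to keep the energy nonnegative at all wavelengths once the cancellation is complete. We achieve this by making the fourth-order term of the Bloch expansion large.

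\par\bigskip
Section~\ref{secconv} contains the convergence theorem. The realization theorem is stated in Section~\ref{secreal}. The microstructure is described in Section~\ref{secmicro}, the theorem is proved in Section~\ref{secproof}, and the auxiliary results in Section~\ref{secaux}. The estimates on the elementary blocks of the microstructure are gathered in the Appendix.

\subsubsection*{Notations}
\begin{itemize}
\item $M^s$, $M^w$ and $M^d:=M^s-\frac1N(\tr M)I_N$ are the symmetric, skew and deviatoric parts of a matrix $M$. The corresponding parts of $\nabla u$ are $e(u)$, $\omega(u)$ and $e^d(u)$.
\item All tensors have the symmetries $\LL_{ijkl}=\LL_{jikl}=\LL_{klij}$. They are ordered as quadratic forms, $|\LL|$ is the operator norm, and $\II M:=M^s$. The isotropic tensor with Lam\'e coefficients $\lambda,\mu$ is $M\mapsto\lambda(\tr M)I_N+2\mu M^s$. It is strongly elliptic if $\mu>0$ and $\lambda+2\mu>0$.
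\item Quadratic forms are extended to complex arguments as Hermitian forms. The acoustic matrix $A^0(\xi)$ of $\LL^0$ is given by $A^0(\xi)v\cdot\bar v:=\LL^0(v\otimes\xi):(\bar v\otimes\xi)$ for $\xi\in\RR^N$, $v\in\CC^N$.
\item For $k\in\RR^N$, $W_k$ is the space of $u\in H^1_{\rm loc}(\RR^N;\CC^N)$ with $u(\cdot+z)=e^{ik\cdot z}u$ for all $z\in\ZZ^N$. We view it as a subspace of $H^1(Y;\CC^N)$ defined by conditions on the trace.
\item A rigid motion is an affine map with skew gradient.
\end{itemize}

\begin{definition}
Functionals $\F^\ep$ on $L^2(\Om;\RR^N)$ Mosco converge to $\F^0$ if $\F^0(u)\leq\liminf\F^\ep(u_\ep)$ whenever $u_\ep\rightharpoonup u$ weakly, and if every $u$ is the strong limit of a sequence $u_\ep$ with $\F^\ep(u_\ep)\to\F^0(u)$.
\end{definition}

\section{The $\Gamma$-convergence result in $L^2$}\label{secconv}
We extend $\F^\ep$ by $+\infty$ to $L^2(\Om;\RR^N)$. Functions on $\Om$ are extended by zero to $\RR^N$, and $\hat u$ is the unitary Fourier transform of $u$.

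\begin{theorem}\label{mosco}
Let $\Om$ be a bounded Lipschitz domain, and let $\LL$ be a bounded periodic tensor satisfying \eqref{GMTcond}. Then $\alpha_\se(\LL^0)\geq\Lambda(\LL)$, and $\F^\ep$ Mosco converges to
\[
\F^0(u):=\int_{\RR^N}A^0(\xi)\hat u(\xi)\cdot\overline{\hat u(\xi)}\,d\xi\in[0,+\infty].
\]
This functional is the closure in $L^2$ of the form $\int_\Om\LL^0\nabla u:\nabla u\,dx$ defined on $C^\infty_c(\Om;\RR^N)$.
\end{theorem}

\begin{remark}\label{waves}
The forms $\F^\ep$ are nonnegative, and they are closed by \eqref{garding} below. Mosco convergence gives the strong resolvent convergence of the associated self-adjoint operators \cite[Chapter~13]{Dal}, hence the strong convergence of all their bounded continuous functions \cite[Theorem~VIII.20]{RS}. In particular, for fixed initial data in $L^2$, the solutions of
\begin{equation}\label{wave}
\partial_t^2u^\ep-\dive\big(\LL(x/\ep)\nabla u^\ep\big)=0\ \mbox{ in }\Om,\qquad u^\ep=0\ \mbox{ on }\partial\Om,
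\end{equation}
converge strongly in $L^2$, at each time, to the solution of the wave equation associated with $\F^0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{mosco}]
Let $a^\ep$ be the bilinear form of $\LL(x/\ep)$ on $H^1(\RR^N;\RR^N)$, which is nonnegative. Take a smooth periodic partition of unity $\sum_i\zeta_i^2=1$, each $\zeta_i$ being supported in a translate of $Y$. Apply the definition of $\Lambda_\per$ to the periodic extension of each $\zeta_iu$, and sum. The cross terms cancel since $\sum_i\zeta_i\nabla\zeta_i=0$. After rescaling we get
\begin{equation}\label{garding}
\Lambda_\per(\LL)\,\|\nabla u\|^2_{L^2}\leq a^\ep(u,u)+C\ep^{-2}\|u\|^2_{L^2}.
\end{equation}

Let $\varphi\in C^\infty_c(\RR^N;\RR^N)$. Since $\Lambda_\per(\LL)>0$, there are periodic functions $\varphi_1(x,\cdot)$ and $\varphi_2(x,\cdot)$ of mean zero such that $\sigma_0:=\LL(y)(\nabla\varphi+\nabla_y\varphi_1)$ and $\sigma_1:=\LL(y)(\nabla_x\varphi_1+\nabla_y\varphi_2)$ satisfy
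\[
\dive_y\sigma_0=0,\qquad\dive_y\sigma_1+\dive_x\sigma_0=\dive(\LL^0\nabla\varphi).
\]
These classical correctors are finite sums of products of a derivative of $\varphi$ by a function of $H^1_\per$. The function $\varphi^\ep:=\varphi+(\ep\varphi_1+\ep^2\varphi_2)(x,x/\ep)$ is bounded in $H^1$, tends to $\varphi$ in $L^2$, and satisfies
\[
\dive\big(\LL(x/\ep)\nabla\varphi^\ep\big)=\dive(\LL^0\nabla\varphi)+\ep(\dive_x\sigma_1)(x,x/\ep)+\ep^2\dive\big[(\LL\nabla_x\varphi_2)(x,x/\ep)\big].
\]
Hence, for any $u\in H^1(\RR^N;\RR^N)$,
\begin{equation}\label{test}
a^\ep(u,\varphi^\ep)=-\int u\cdot\dive(\LL^0\nabla\varphi)\,dx+O\big(\ep\|u\|_{L^2}+\ep^2\|\nabla u\|_{L^2}\big).
\end{equation}
The choice $u=\varphi^\ep$ gives $a^\ep(\varphi^\ep,\varphi^\ep)\to\int\LL^0\nabla\varphi:\nabla\varphi$. This provides a recovery sequence when $\varphi\in C^\infty_c(\Om;\RR^N)$. It also shows that $\int\LL^0\nabla\varphi:\nabla\varphi\geq\Lambda(\LL)\int|\nabla\varphi|^2$, which is the inequality $\alpha_\se(\LL^0)\geq\Lambda(\LL)$ of \cite{GMT}.

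Next, let $u_\ep\rightharpoonup u$ in $L^2$ with bounded energy. By \eqref{garding} we have $\ep^2\|\nabla u_\ep\|_{L^2}\to0$. So \eqref{test} and $a^\ep(u_\ep-\varphi^\ep,u_\ep-\varphi^\ep)\geq0$ yield
\[
\liminf_{\ep\to0}\F^\ep(u_\ep)\geq-2\int u\cdot\dive(\LL^0\nabla\varphi)\,dx-\int\LL^0\nabla\varphi:\nabla\varphi\,dx.
\]
This extends by density to $\varphi\in H^2(\RR^N;\RR^N)$. Taking $\hat\varphi=1_{\{|\xi|<n\}}\hat u$ and $n\to\infty$ gives the lower bound $\F^0(u)$.

It remains to show that $C^\infty_c(\Om;\RR^N)$ is dense in the domain of the closed form $\F^0$ for the graph norm. By \eqref{LH}, $p(\xi,v):=(A^0(\xi)v\cdot\bar v)^{1/2}$ is a seminorm in each of its two variables. Thus, for $\zeta\in C^\infty_c(\RR^N)$,
\[
p\big(\xi,\widehat{\zeta u}(\xi)\big)\leq C\int|\hat\zeta(\xi-\xi')|\,\Big[p\big(\xi',\hat u(\xi')\big)+|\xi-\xi'|\,|\hat u(\xi')|\Big]\,d\xi'.
\]
By Young's inequality, multiplication by $\zeta$ preserves the domain. Since $\Om$ is Lipschitz, a partition of unity reduces us to a function whose support can be moved into $\Om$ by arbitrarily small translations. Translations and mollifications converge in the graph norm by dominated convergence, which ends the proof.
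\end{proof}

\section{Realization of the Legendre-Hadamard tensors through the homogenization of a two-phase mixture}\label{secreal}
For $0<\eta\leq1$ and $T>2$, let $\LL_a$ and $\LL_b$ be the isotropic tensors with
\begin{equation}\label{phases}
\mu_a=1+\frac T2,\quad\lambda_a=-2-\eta-\frac TN,\qquad\qquad\mu_b=1,\quad\lambda_b=T-2.
\end{equation}
Phase $b$ is positive definite on symmetric matrices. Phase $a$ is strongly elliptic, with the negative bulk modulus $\lambda_a+\frac2N\mu_a=-\frac{2(N-1)}N-\eta$. A {\em mixture} is a tensor $\LL=1_{Z_a}\LL_a+1_{Z_b}\LL_b$, where $Z_a,Z_b$ is a $Y$-periodic partition of $\RR^N$.

\begin{theorem}\label{main}
For each $N\geq2$ there is $\eta_0\in(0,1]$ with the following property. Let $0<\eta\leq\eta_0$ and $R>0$, and let $T\geq T_0(N,\eta,R)$. Then, for every constant tensor $\bA$ with $|\bA|\leq R$ and $\alpha_\se(\bA)\geq0$, there is a mixture $\LL$ of the two phases \eqref{phases} such that
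\[
\Lambda(\LL)\geq0,\qquad\Lambda_\per(\LL)>0,\qquad\LL^0=\bA.
\]
Moreover, $\Lambda(\LL)>0$ if and only if $\alpha_\se(\bA)>0$. The period cell is built from finitely many cubes and balls, and only the radii of some of the balls depend on $\bA$.
\end{theorem}

\begin{corollary}
A constant tensor is the homogenized tensor of a periodic composite of two strongly elliptic isotropic phases satisfying \eqref{GMTcond} if and only if it satisfies the Legendre-Hadamard inequality. In particular:
\begin{enumerate}[(i)]
\item There is such a composite with $\LL^0=0$.
\item For $N=3$ there is such a composite for which, in every bounded Lipschitz domain, the solutions of \eqref{wave} converge in $L^2$ to those of
\[
\partial_t^2u+\curl\curl u=0\ \mbox{ in }\Om,\qquad u\times n=0\ \mbox{ on }\partial\Om.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Only (ii) needs a comment. Take $\bA$ isotropic with $\mu=1$ and $\lambda=-2$. Then $\F^0(u)=\int_{\RR^3}|\curl u|^2dx$, whose domain is $H_0(\curl;\Om)$, and Remark~\ref{waves} applies.
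\end{proof}

The choice \eqref{phases} is explained by the null Lagrangian $\N(M):=2\big[(\tr M)^2-\tr(M^2)\big]$, which equals $4\det M$ for $N=2$ and $4I_3:\Cof(M)$ for $N=3$. Indeed,
\begin{equation}\label{ident}
\begin{aligned}
\LL_aM:M+\N(M)&=2|M^w|^2+T|M^d|^2-\eta(\tr M)^2,\\
\LL_bM:M+\N(M)&=2|M^w|^2+T(\tr M)^2.
\end{aligned}
\end{equation}

\begin{remark}
The condition $\eta>0$ is sharp. If $\eta\leq0$, then \eqref{ident} and Jensen's inequality give $\LL^0M:M\geq2|M^w|^2$ for every rank-one $M$, every mixture and every $T$. So no tensor near $0$ is attained. For $N=2$ the value $\eta=0$ is Guti\'errez' relation $\lambda_a+\mu_a=-\mu_b$, assumed in \cite{BF2,FG,GR}. For $N=3$ it is the limit case of the condition $-(2\mu_a+3\lambda_a)\leq4\mu_b$ of \cite{BP}.
\end{remark}

\begin{remark}
Inequality \eqref{transl} passes from $\LL$ to $\LL^0$. By \cite[Theorem~5.7]{BKS} there are Legendre-Hadamard elasticity tensors in dimension three which satisfy it for no $D$. Theorem~\ref{main} realizes them as well.
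\end{remark}

\subsection{The microstructure}\label{secmicro}
Each cell contains almost rigid pads, embedded in a much softer medium. A framework of thin bars forces the pads of a cell to encode a single affine map. Narrow gaps between the pads of adjacent cells penalize strongly the difference between their affine maps. This costs nothing under a uniform strain, but it stabilizes all the other deformations. Finally, the framework drives springs whose stiffness can be given either sign, and these set the homogenized tensor.

The letters $c,C$ denote positive constants depending only on $N$, and $\|\cdot\|$ is the norm of $L^2(Y)$. We take $T\geq8^{N+2}$ and set
\[
G(u):=1_{Z_a}|e^d(u)|^2+1_{Z_b}|\dive u|^2,\qquad h:=T^{-\frac2{2N+1}},\qquad
\rho:=\begin{cases}T^{-1/4}&\mbox{if }N=2,\\1/8&\mbox{if }N\geq3.\end{cases}
\]
We write $u^h$ for the convolution of $u$ with a standard mollifier supported in the ball of radius $h$.

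\subsubsection*{Blocks and chambers}
The cell will be tiled by cubes of three kinds.
\begin{itemize}
\item A {\em soft block} is a cube $Q$ of side $\delta$. Phase $a$ fills the concentric cube $Q'$ of side $\delta/2$, and phase $b$ fills the rest.
\item A {\em stiff block} is a cube $Q$ of side $\delta$. Phase $b$ fills the concentric ball $Q'$ of radius $\rho\delta$, and phase $a$ fills the rest.
\item A {\em chamber} is a cube $K$ of side $d$. Phase $a$ fills a concentric ball $B_K$ of volume $\eta/t_K$, and phase $b$ fills the rest. Here $t_K\geq t_*:=1/|B'_K|$, where $B'_K$ is the concentric ball of radius $d/4$, so that $B_K\subset B_K'$.
\end{itemize}
The following lemma is proved in the Appendix.

\begin{lemma}\label{blocks}
\begin{enumerate}[(i)]
\item For any soft or stiff block $Q$ and any $u\in H^1(Q;\CC^N)$,
\[
\int_Q|\dive u|^2\leq\frac12\int_Q|\nabla u|^2+C\int_Q\big(|\omega(u)|^2+TG(u)\big).
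\]
\item Let $(Q,Q')$ be a soft block with its inclusion, or a pair $(K,B'_K)$. There is a linear map $u\mapsto u^\natural$ on $H^1(Q;\CC^N)$, preserving real fields and the trace on $\partial Q$, such that $\nabla u^\natural$ is a constant multiple of $I_N$ in $Q'$, $\dive u^\natural=0$ in $Q\setminus Q'$, and $\|\nabla u^\natural\|_{L^2(Q)}\leq C\|\nabla u\|_{L^2(Q)}$.
\item One can choose $\delta=\delta(T)\leq h$ among the powers of $1/2$, and numbers $\epsilon_T\to0$ as $T\to\infty$, as follows. If a union $Z\subset\overline Y$ of stiff blocks of the grid $\delta\ZZ^N$ contains the $h$-neighborhood of a segment $[x,x']$, then
\[
\big|\big(u^h(x')-u^h(x)\big)\cdot(x'-x)\big|^2\leq\epsilon_T\int_Z\big(|\nabla u|^2+TG(u)\big)\qquad\forall\,u\in H^1(Y;\RR^N).
\]
\end{enumerate}
\end{lemma}

From now on $\delta=\delta(T)$. For a chamber $K$, let $\Psi_K$ be the Lipschitz radial field, vanishing outside $B'_K$, such that
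\[
\dive\Psi_K=\frac{1_{B_K}}{|B_K|}-\frac{1_{B'_K}}{|B'_K|}.
\]
Then $\omega(\Psi_K)=0$, $e^d(\Psi_K)=0$ in $B_K$, and $\|\nabla\Psi_K\|^2=\|\dive\Psi_K\|^2\leq t_K/\eta$. We define
\begin{gather*}
s_K(u):=\int_{B_K}\dive u,\qquad\tilde u:=u-\sum_Ks_K(u)\Psi_K,\qquad E(u):=\int_Y\LL\nabla u:\nabla\bar u,\\
E^+(u):=\int_Y\big(2|\omega(u)|^2+TG(u)\big),\qquad X(u):=E^+(u)+\|\nabla\tilde u\|^2.
\end{gather*}
A field $u$ is called {\em admissible} in two cases: either $u-My\in H^1_\per(Y;\RR^N)$ for a symmetric matrix $M$, or $u\in W_k$ with $k\in[-\pi,\pi]^N$, in which case we set $M:=0$. In both cases $\int_Y\N(\nabla u)=\N(M)$, by Fourier series. So \eqref{ident} gives
\begin{equation}\label{EE}
E(u)=E^+(u)-\eta\int_{Y\cap Z_a}|\dive u|^2-\N(M).
\end{equation}
The next lemma fixes $\eta_0$. It says that each chamber carries a single negative mode, of strength $t_K$.

\begin{lemma}\label{energy}
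There are $\eta_0,c_0\in(0,1]$, depending only on $N$, such that for $0<\eta\leq\eta_0$, any tiling of $Y$ by blocks and chambers, and any admissible $u$,
\[
E(u)\geq c_0X(u)-\sum_K\big(t_K+Cd^{-N}\big)|s_K(u)|^2-C|M|^2.
\]
\end{lemma}

\subsubsection*{Boxes and pads}
Let $\ell_1,\dots,\ell_m$ be real linear forms on matrices such that
\begin{equation}\label{frame}
2\sum_{j=1}^m\ell_j(F)^2=|F^s|^2\qquad\forall\,F\in\RR^{N\times N}.
\end{equation}
They will be chosen in Section~\ref{secproof}. We place in $\overline Y$ the following closed cubes, with faces parallel to those of $Y$, called {\em boxes}. Below, $\nu$ and $\nu'$ range over $\{-1,1\}$.
\begin{itemize}
\item {\em Central boxes} have side $d$ and centers $\nu x_i$, $1\leq i\leq N$, with $x_i\perp e_1$. To such a box we associate the point $p:=\nu e_i$.
\item {\em Face boxes} have side $d$ and centers $\nu'\frac{1-d}2e_j+\nu x_{ij}$, $1\leq i,j\leq N$, with $x_{ij}\perp e_j$. To such a box we associate the point $p:=\frac{\nu'}2e_j+\nu e_i$.
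\item {\em Spring boxes} have side $2d$ and centers $\nu z^j$, $1\leq j\leq m$.
\end{itemize}
We choose dyadic points $x_i,x_{ij},z^j$, and then a small power $d$ of $1/2$, so that the mutual distances of the boxes exceed $4d$. We also require the boxes to be at distance more than $4d$ from the hyperplane $\{y_1=0\}$, except for the central ones, and from each face of $Y$, except for the face on which a face box rests.

Let $\gamma\leq1/4$ and $\beta\leq d/4$ be powers of $1/2$. The {\em pads} are defined as follows. A central box is a pad. A face box deprived of its layer $\{\dist(y,\partial Y)<\beta\}$ is a pad. A spring box of center $z=\pm z^j$ is divided into a concentric chamber $K$, a {\em slit} $\{y\notin K:|y_1-z_1|<\gamma d\}$, and two cup-shaped pads $P^\pm$ lying in $\{\pm(y_1-z_1)\geq\gamma d\}$. For this chamber we write $\ell_K:=\ell_j$ and $t_K:=t_j$. The vector $t=(t_1,\dots,t_m)$ is the parameter which will depend on $\bA$.

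To an affine map $\alpha(y)=v+Fy$ and a pad $P$ we associate the rigid motion
\[
J_P\alpha(y):=\begin{cases}\alpha(p)+F^w(y-p)&\mbox{if $P$ is a central or a face pad},\\[1mm] v+F^wy\pm\frac12d^{1-N}\ell_K(F)\,e_1&\mbox{if $P=P^\pm$ is adjacent to the chamber $K$}.\end{cases}
\]
With $\iota u(y):=u(-y)$ we have
\begin{equation}\label{Jprop}
J_P\alpha=\alpha\ \mbox{ if $\alpha$ is rigid},\qquad J_{-P}(\iota\alpha)=\iota(J_P\alpha).
\end{equation}
The motions of the central pads determine $\alpha$, because $J_P\alpha(p)=\alpha(p)$. We can therefore define $\alpha(u)=v(u)+F(u)y$ as the affine map which minimizes $\sum_{P\ \rm central}\|u-J_P\alpha\|^2_{L^2(P)}$. It depends linearly on $u$, reproduces constants, and satisfies $\alpha(\iota u)=\iota\alpha(u)$. We set
\[
\R(u):=\sum_P\|u-J_P\alpha(u)\|^2_{L^2(\partial P)},
\]
where the sum runs over all the pads.

\subsubsection*{The framework}
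A {\em handle} of a pad is an open ball of radius $d/8$ centered at the center of a face of its box. For a face pad we use the face opposite to $\partial Y$. For $P^\pm$ we use the face with outer normal $\pm e_1$. A central pad has two handles, on the faces with normals $\pm e_1$.

A {\em framework} is a finite set of points, the {\em joints}, and of segments between them, the {\em bars}. A {\em flex} assigns a vector $U_x$ to each joint $x$ so that $(U_x-U_{x'})\cdot(x-x')=0$ for every bar $[x,x']$.

\begin{lemma}\label{linkage}
There is a framework $\B=-\B$ in $Y$, depending only on the boxes and on the $\ell_j$, with the following properties.
\begin{enumerate}[(i)]
\item No joint is interior to a bar, two bars have at most one common point, and a point which is not a joint lies on at most two bars.
\item Each handle contains $N+1$ affinely independent joints interior to its pad, called anchors. Given rigid motions $(r_P)$, there is a flex equal to $r_P$ at the anchors of each $P$ if and only if $(r_P)=(J_P\alpha)$ for some affine map $\alpha$.
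\item A bar which meets a box lies in a handle of a pad $P$, and any flex as in (ii) equals $r_P$ at its ends.
\end{enumerate}
\end{lemma}

We can now define the mixture $\LL_t$. For $T$ large, the pads and the chambers are unions of cubes of the grid $\delta\ZZ^N$, and the $h$-neighborhood of $\B$ stays away from the chambers and from $\partial Y$. The grid cubes which lie in a pad or meet this neighborhood are stiff blocks, and $Z_{\rm st}$ denotes their union. The other grid cubes outside the chambers are soft blocks. Note that $\LL_t(-y)=\LL_t(y)$.

The last two lemmas show that the thickened framework enforces the constraints of Lemma~\ref{linkage}, and that uniform strains can be accommodated. We set
\[
\kappa:=\gamma^{-1}d^{-N},\qquad\QQ_tF:F:=\sum_Kt_K\ell_K(F)^2=2\sum_{j=1}^mt_j\ell_j(F)^2.
\]

\begin{lemma}\label{rigid}
For fixed $\gamma$ and $\beta$ there are numbers $\epsilon'_T\to0$ as $T\to\infty$ such that
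\[
\R(u)\leq\epsilon'_T\Big(\|\nabla u\|^2+T\int_{Z_{\rm st}}G(u)\Big)\qquad\forall\,u\in H^1(Y;\CC^N).
\]
Applying this to $\tilde u$, we obtain $\R(u)\leq\epsilon'_TX(u)$, uniformly in $t$.
\end{lemma}

\begin{lemma}\label{upper}
There are a constant $C_1$ depending only on $N$, and a constant $C_*$ depending only on the $\ell_j$, the boxes and $\B$, such that for $T$ large and all $t$,
\[
\LL_t^0M:M+\QQ_tM:M\leq(C_1\kappa+C_*)|M|^2\qquad\mbox{for all symmetric }M.
\]
\end{lemma}

\subsection{Homogenized tensor and weak coercivity}\label{secproof}
\begin{proof}[Proof of Theorem~\ref{main}]
We let $t$ range over $[t_*,t_*+\bar g\kappa]^m$. The number $\bar g$ and the forms $\ell_j$ are arbitrary until Step~3. The parameters are then chosen in this order: $\gamma$ small, $\beta$ small, $T$ large. Constants $c_*,C_*$ may depend on $\bar g$, the $\ell_j$, the boxes and $\B$. Constants $c',C'$ may also depend on $\eta,R,\gamma$. None of them depends on $\beta,T,t$ or $k$, and all the thresholds on $\gamma,\beta,T$ are uniform in $t$ and $k$.

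\par\medskip\noindent{\it Step 1.} A lower bound for the energy.
\par\noindent
Let $u$ be admissible. Write $\alpha=v+Fy$ for $\alpha(u)$, and $X,\R,s_K$ for $X(u),\R(u),s_K(u)$. The affine map encoded in the cell $Y+e_j$ is $\alpha_j:=\alpha\big(u(\cdot+e_j)\big)(\cdot-e_j)$. With the norm $|\alpha|^2:=|v|^2+|F|^2$, set $\D:=\sum_j|\alpha-\alpha_j|^2$. Explicitly,
\begin{equation}\label{D}
\D=\begin{cases}|F-M|^2&\mbox{if $u-My$ is periodic},\\[1mm]\displaystyle\sum_{j=1}^N\Big(\big|(1-e^{ik_j})v+e^{ik_j}Fe_j\big|^2+|1-e^{ik_j}|^2|F|^2\Big)&\mbox{if }u\in W_k.\end{cases}
\end{equation}
We claim that for $T$ large,
\begin{align}
\kappa|F^s|^2&\leq CX,\label{slit}\\
\beta^{-1}\D&\leq C_*(X+|F|^2),\label{gap}\\
|s_K-\ell_K(F)|^2&\leq C_*\gamma^2(X+|F|^2).\label{leak}
\end{align}
Recall that $u=\tilde u$ outside the chambers, and that $\R\leq\epsilon'_TX$ by Lemma~\ref{rigid}.

A slit has width $2\gamma d$ and cross-section of area $(2^{N-1}-1)d^{N-1}$. The first component of $J_{P^\pm}\alpha$ does not depend on $y_1$, and it differs by $d^{1-N}\ell_K(F)$ between the two walls. Integrating $\partial_1u_1$ across the slits and using \eqref{frame}, we get $\kappa|F^s|^2\leq C\|\nabla\tilde u\|^2+C_*\gamma^{-1}\R$. This gives \eqref{slit}.

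Let $P$ be a face pad along $\{y_j=\frac12\}$, and let $\Gamma$ be the base of its box on this face. Across $\Gamma$ it faces a pad of $Y+e_j$. By the choice of the points $p$, the rigid motion associated with $\alpha_j$ on that pad is $J_P\alpha_j$. Integrating $\partial_ju$ across the gap of width $2\beta$, we get
\[
\|J_P(\alpha-\alpha_j)\|^2_{L^2(\Gamma)}\leq C\big(\beta\|\nabla\tilde u\|^2+\R+\beta^2|F|^2\big).
\]
A rigid motion which vanishes on $\Gamma$ is zero, and the points $p=\frac12e_j\pm e_i$ span $\RR^N$ affinely. So the sum of the left-hand sides over the $2N$ pads of this face is at least $c_*|\alpha-\alpha_j|^2$. This gives \eqref{gap}.

For \eqref{leak}, put $r(y):=v+F^wy$. Since $K\setminus B_K\subset Z_b$, the number $s_K$ differs from $\int_{\partial K}(u-r)\cdot n$ by at most $(X/T)^{1/2}$. The part of $\partial K$ covered by the two pads contributes $\ell_K(F)+O(\R^{1/2})$ to this flux. The rest is a belt of area at most $C_*\gamma$, on which $n\perp e_1$. It is tiled by faces of cubes of side $2\gamma d$ contained in the slit. Each of these cubes has another face in $\partial P^+$, on which $(u-r)\cdot n=(u-J_{P^+}\alpha)\cdot n$ for the same vector $n$. The trace and Poincar\'e inequalities in these cubes give
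\[
\int_{\rm belt}|(u-r)\cdot n|^2\leq C_*\big(\gamma\|\nabla\tilde u\|^2+\gamma|F|^2+\R\big),
\]
and \eqref{leak} follows from the Cauchy-Schwarz inequality.

Since $t_K\leq C_*/\gamma$, Young's inequality with weight $\gamma^{1/2}$ and \eqref{leak} yield
\[
\big(t_K+Cd^{-N}\big)|s_K|^2\leq t_K|\ell_K(F)|^2+C_*\gamma^{-1/2}|F|^2+C_*\gamma^{1/2}X.
\]
We insert this in Lemma~\ref{energy}. For $\gamma$ small, one quarter of $c_0X$ absorbs the last term. We use two other quarters for \eqref{slit} and \eqref{gap}. The result is
\begin{equation}\label{key}
E(u)\geq\frac{c_0}4X+c_*\beta^{-1}\D+c_1\kappa|F^s|^2-\QQ_tF:\bar F-C_*\gamma^{-1/2}|F|^2-C|M|^2,
\end{equation}
where $c_1>0$ depends only on $N$.

\par\medskip\noindent{\it Step 2.} $\Lambda_\per(\LL_t)>0$.
\par\noindent
Let $u\in W_k$ with $k\in[-\pi,\pi]^N$. From \eqref{D} we read
\[
|F|^2\leq C(\D+|k|^2|v|^2),\qquad|k|^2|v|^2\leq C(\D+|F|^2),\qquad|k|^2|F|^2\leq C\D.
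\]
The last two inequalities imply $|k|^4|v|^2\leq C\D$. Also, $\|\nabla u\|^2\leq C'(X+|F|^2)$ by \eqref{leak} and the bound on $\nabla\Psi_K$. For $\beta$ small, \eqref{key} therefore gives
\begin{equation}\label{bloch}
E(u)\geq c'\big(\|\nabla u\|^2+E^+(u)+\beta^{-1}\D\big)+\big(c'\beta^{-1}|k|^4-C'|k|^2\big)|v|^2.
\end{equation}
For $k=0$ this shows that $\Lambda_\per(\LL_t)\geq c'$. In particular $\LL^0_t$ is well defined. If $t^n\to t$, then $\LL_{t^n}\to\LL_t$ boundedly and almost everywhere. By uniform coercivity the minimizers in \eqref{L0} converge in $H^1$, so that $t\mapsto\LL^0_t$ is continuous.

\par\medskip\noindent{\it Step 3.} Choice of $t$ such that $\LL_t^0=\bA$.
\par\noindent
Apply \eqref{key} with $u-My$ periodic, so that $\D=|F-M|^2$. The three terms which are quadratic in $F$ form a quadratic form $q$ of norm at most $C'$. For $\beta$ small we have $q(F)+c_*\beta^{-1}|F-M|^2\geq q(M)-|M|^2$. Together with Lemma~\ref{upper}, this gives
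\begin{equation}\label{twosided}
(c_1\kappa-C_*\gamma^{-1/2})\,\II\leq\LL^0_t+\QQ_t\leq(C_1\kappa+C_*)\,\II.
\end{equation}
We may assume $c_1\leq C_1$. The compact convex set $\mathscr P:=\{\PP:\frac12c_1\II\leq\PP\leq2C_1\II\}$ depends only on $N$, so we may use it to choose the $\ell_j$ and $\bar g$.

We use a decomposition of the kind introduced by Nash \cite{Nash}: there are forms $\ell_j$ satisfying \eqref{frame}, and a continuous map $g:\mathscr P\to[0,\bar g]^m$, such that $\QQ_{g(\PP)}=\PP$. Indeed, the quadratic forms on symmetric matrices have a basis made of squares of linear forms, and the sum of these squares is positive definite. By a linear change of variables, every positive definite form is the sum of such a basis. Nearby forms have positive coordinates in that basis, and a finite partition of unity on $\mathscr P$ gives $g$. To obtain \eqref{frame}, normalize each linear form, complete it into an orthonormal basis by forms with coefficient zero, and rescale.

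Set $t_j(\PP):=t_*+\kappa g_j(\PP)$, so that $\QQ_{t(\PP)}=t_*\II+\kappa\PP$, and consider the continuous map
\[
\Phi(\PP):=\PP+\kappa^{-1}\big(\LL^0_{t(\PP)}-\bA\big)=\kappa^{-1}\big(\LL^0_{t(\PP)}+\QQ_{t(\PP)}-t_*\II-\bA\big).
\]
Since $\kappa=\gamma^{-1}d^{-N}$, \eqref{twosided} shows that $\Phi$ maps $\mathscr P$ into itself if $\gamma$ is small in terms of $N$ and $R$. Brouwer's theorem gives a fixed point, for which $\LL^0_t=\bA$. We write $\LL$ for this mixture.

\par\medskip\noindent{\it Step 4.} An expansion at long wavelengths, uniform in $\beta$ and $T$.
\par\noindent
Estimate \eqref{bloch} does not give the sign of the energy for $|k|^2\lesssim\beta$. We treat this range by analyticity. Equip $H^1(Y;\CC^N)$ with the Hilbert norm
\[
\tn u^2:=\|\nabla u\|^2+E^+(u)+\beta^{-1}|\alpha(u)|^2.
\]
By Poincar\'e's inequality, $\|u\|_{H^1(Y)}\leq C_*\tn u$. Multiplication by $e^{ik\cdot y}$ is not bounded in this norm uniformly in $T$, so we first construct a substitute for it.

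For a face pad $P$, let $u_P$ be the extension of $u|_P$ by even reflections across the faces of $P$. Let $\zeta_P:=(1-\beta^{-1}\dist(\cdot,P))^+$ and $u^\flat:=u-\sum_P\zeta_Pu_P$. This function vanishes on the face pads and has the same trace as $u$ on $\partial Y$. The integral of $|u|^2$ over the layer of $P$ of width $\beta$ along $\partial P$ is at most $C(\beta\|u\|^2_{L^2(\partial P)}+\beta^2\|\nabla u\|^2)$. Hence, by Lemma~\ref{rigid} and for $T$ large,
\[
\|u^\flat\|^2_{H^1(Y)}\leq C_*\Big(\|u\|^2_{H^1(Y)}+\beta^{-1}\big(|\alpha(u)|^2+\R(u)\big)\Big)\leq C_*\tn u^2.
\]
Fix a smooth function $\chi$, equal to $1$ on $\partial Y$, and equal to $0$ near $\B$, the central boxes and the spring boxes. For $k\in\CC^N$ define
\[
\Theta_ku:=u+\big[\chi\,(e^{ik\cdot y}-1)\,u^\flat\big]^\natural,
\]
where $\natural$ is applied in each soft block. The added term vanishes on the stiff blocks and on the chambers, so both $G$ and $\alpha$ vanish on it. Thus $\Theta_k$ is holomorphic in $k$, and
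\[
\alpha(\Theta_ku)=\alpha(u),\qquad\Theta_ku=e^{ik\cdot y}u\ \mbox{ on }\partial Y,\qquad\tn{\Theta_ku-u}\leq C_*|k|\,\tn u\ \mbox{ for }|k|\leq1.
\]
For small real $k$, $\Theta_k$ is therefore invertible and maps $W_0$ onto $W_k$.

Let $\mathscr E$ be the sesquilinear form associated with $E^+(u)-\eta\int_{Y\cap Z_a}|\dive u|^2$. Its norm with respect to $\tn\cdot$ is at most $C$, and by \eqref{EE} it represents $E$ on each $W_k$. By \eqref{bloch} it is coercive, with a constant $c'$, on $V:=\{u\in W_0:v(u)=0\}$. So there is $k_0\in(0,1]$, independent of $\beta,T,t$, such that the forms $\mathscr E(\Theta_k\cdot,\Theta_{\bar k}\cdot)$ are coercive on $V$ with constant $c'/2$ for all complex $|k|\leq k_0$. They are holomorphic in $k$. For $v\in\CC^N$, the Lax-Milgram lemma gives a unique $u_k\in\Theta_k(v+V)$ such that $\mathscr E(u_k,\Theta_{\bar k}w)=0$ for all $w\in V$. Define the $N\times N$ matrix $S(k)$ by
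\[
S(k)v\cdot\overline{v'}:=\mathscr E(u_k,\Theta_{\bar k}v'),\qquad v'\in\CC^N.
\]
Both $u_k$ and $S(k)$ are holomorphic, and $u_0=v$. Since $\tn v^2=\beta^{-1}|v|^2$, we have
\begin{equation}\label{Sbound}
|S(k)|\leq C'\beta^{-1}\qquad\mbox{for }k\in\CC^N,\ |k|\leq k_0.
\end{equation}
For real $k$ and $u\in W_k$ with $v(u)=v$, orthogonality gives
\begin{equation}\label{split}
E(u)=S(k)v\cdot\bar v+E(u-u_k),\qquad E(u-u_k)\geq c'\|\nabla(u-u_k)\|^2,
\end{equation}
where the inequality comes from \eqref{bloch}. So $S(k)v\cdot\bar v$ is the minimum of $E$ over such fields. The map $\iota$ sends $W_k$ onto $W_{-k}$ and preserves $E$ and $v(u)$. Hence $S(-k)=S(k)$.

The expansion of $S$ begins with $A^0(k)$. To see this, fix the mixture and let $k\to0$ in $\RR^N$. We have $u_k=e^{ik\cdot y}(v+w_k)$ with $w_k$ periodic and $O(|k|)$ in $H^1$. Then $e^{-ik\cdot y}\nabla u_k=iv\otimes k+\nabla w_k+O(|k|^2)$, and \eqref{L0} gives $S(k)\geq A^0(k)+O(|k|^3)$. Conversely, let $w$ be the minimizer of mean zero in \eqref{L0} for the matrix $iv\otimes k$. The field $u=e^{ik\cdot y}(v+w)$ satisfies $E(u)=A^0(k)v\cdot\bar v+O(|k|^3)$ and $v(u)=(I_N+O(|k|))v$, which gives the reverse inequality.

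By evenness, \eqref{Sbound} and Cauchy's estimates, we conclude that
\begin{equation}\label{taylor}
|S(k)-A^0(k)-S_4(k)|\leq C'\beta^{-1}|k|^6\qquad\mbox{for }|k|\leq k_0/2,
\end{equation}
where $S_4$ is a homogeneous polynomial of degree $4$, Hermitian for real $k$.

\par\medskip\noindent{\it Step 5.} $\Lambda(\LL)\geq0$.
\par\noindent
From \eqref{bloch}, \eqref{taylor} and $|A^0(k)|\leq R|k|^2$ we obtain
\[
S_4(k)\geq\beta^{-1}|k|^4\big(c'-C'|k|^2-C'\beta|k|^{-2}\big)I_N\qquad\mbox{for real }0<|k|\leq k_0/2.
\]
Here we fix $c'$ and $C'$ so that \eqref{bloch} and \eqref{taylor} hold with the same values. Choose $k_1\leq k_0/2$ with $C'k_1^2\leq c'/4$, and require $C'\beta\leq c'k_1^2/4$. This last condition on $\beta$ does not depend on $t$ or $T$, so it can be imposed before Step~3. Then $S_4(k)\geq\frac12c'\beta^{-1}|k|^4I_N$ for $|k|=k_1$, and by homogeneity for all real $k$. Returning to \eqref{taylor}, we find
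\begin{equation}\label{final}
S(k)\geq A^0(k)+\frac{c'}{4\beta}|k|^4I_N\qquad\mbox{for real }|k|\leq k_1.
\end{equation}
Now $A^0(k)\geq\alpha_\se(\bA)|k|^2I_N\geq0$. So $E\geq0$ on $W_k$ for $|k|\leq k_1$, by \eqref{split}. For the other $k\in[-\pi,\pi]^N$, \eqref{bloch} gives $E(u)\geq c'\|\nabla u\|^2$. For $\varphi\in C^\infty_c(\RR^N;\RR^N)$ the Bloch transform $\varphi_k:=\sum_{z\in\ZZ^N}e^{-ik\cdot z}\varphi(\cdot+z)$ belongs to $W_k$, and
\[
\int_{\RR^N}\LL\nabla\varphi:\nabla\varphi\,dy=(2\pi)^{-N}\int_{[-\pi,\pi]^N}E(\varphi_k)\,dk\geq0.
\]
Thus $\Lambda(\LL)\geq0$.

If $\alpha_\se(\bA)>0$, then \eqref{split}, \eqref{final} and $\|\nabla u_k\|=O(|k||v|)$ bound $E(u)/\|\nabla u\|^2$ from below on $W_k$ by a positive number independent of $k$. Hence $\Lambda(\LL)>0$. The converse follows from $\alpha_\se(\LL^0)\geq\Lambda(\LL)$.
\end{proof}

\begin{remark}
For $\bA=0$, \eqref{taylor} and \eqref{final} show that $S(k)$ is of exact order $|k|^4$. At long wavelengths this composite has the dispersion of a pure strain-gradient material, although its contrast is finite.
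\end{remark}

\subsection{Proofs of the auxiliary results}\label{secaux}
We use the following classical fact (see \cite{DRS}). On a bounded John domain $U$ the divergence has a bounded linear right inverse from the $L^2$ functions of mean zero into $H^1_0(U;\RR^N)$, with a bound on the gradient depending only on $N$ and on the John constant. By duality one gets the Ne\v cas inequality $\|f-\langle f\rangle_U\|_{L^2}\leq C_U\|\nabla f\|_{H^{-1}}$, where $\langle f\rangle_U$ is the mean of $f$. The matrix $H:=e^d(u)+\omega(u)$ satisfies $\frac1N\partial_j\dive u=\partial_iH_{ij}-\partial_jH_{ii}$ for $i\neq j$, without summation. Therefore, as in \cite{BF1,BP},
\begin{equation}\label{necas}
\int_U|\dive u-\langle\dive u\rangle_U|^2\leq C_U\int_U\big(|e^d(u)|^2+|\omega(u)|^2\big).
\end{equation}
The constant is uniform over balls, cubes, and cubes deprived of a concentric ball of radius at most one eighth of their side.

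\begin{proof}[Proof of Lemma~\ref{energy}]
In a chamber we have
\[
\dive\tilde u=1_{K\setminus B_K}\dive u+1_{B_K}\big(\dive u-\langle\dive u\rangle_{B_K}\big)+s_K\frac{1_{B'_K}}{|B'_K|}.
\]
By \eqref{necas} in $B_K$, this gives $\int_K|\dive\tilde u|^2\leq C\int_K(|\omega(u)|^2+G(u))+Cd^{-N}|s_K|^2$. In the blocks we use Lemma~\ref{blocks}(i). Since $\tilde u$ is admissible and $\omega(\tilde u)=\omega(u)$,
\[
\|\nabla\tilde u\|^2=\|\dive\tilde u\|^2+2\|\omega(u)\|^2-\tfrac12\N(M).
\]
Summing over the tiling and absorbing $\frac12\|\nabla\tilde u\|^2$, we obtain, with $C_0=C_0(N)\geq1$,
\begin{equation}\label{C0}
\|\nabla\tilde u\|^2\leq C_0\Big(E^+(u)+d^{-N}\sum_K|s_K|^2+|M|^2\Big).
\end{equation}
On $B_K$ the functions $\dive u$ and $\dive\tilde u$ differ by a constant, so that $\int_{B_K}|\dive u|^2\leq|s_K|^2/|B_K|+\int_{B_K}|\dive\tilde u|^2$. Then \eqref{EE} gives
\[
E(u)\geq E^+(u)-\eta N\|\nabla\tilde u\|^2-\sum_Kt_K|s_K|^2-C|M|^2.
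\]
We bound one half of $E^+(u)$ from below by \eqref{C0}. The lemma follows with $\eta_0:=1/(4NC_0)$ and $c_0:=1/(4C_0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{linkage}]
We construct the part of $\B$ which lies in $Y^+:=Y\cap\{y_1>0\}$, so that (ii) holds for the pads $P_1,\dots,P_n$ meeting $Y^+$. The other part is its image under $y\mapsto-y$. By \eqref{Jprop} the image has the same property for the pads meeting $-Y^+$. The two affine maps then coincide, since the central pads belong to both families.

The complement $O$ of the boxes in $Y^+$ is open and connected. Fix an open ball $B\subset O$.

\par\smallskip\noindent{\it Reduction to elementary constraints.}
Call {\em elementary} a constraint $\xi\cdot(r-r')(y)=0$ between two rigid motions, with $y\in B$ and $\xi\neq0$. We claim that $\mathscr J:=\{(J_{P_i}\alpha)_{i\leq n}:\alpha\mbox{ affine}\}$ is the projection of the solution set of finitely many elementary constraints on $r_1,\dots,r_n$ and on auxiliary rigid motions. Both $\mathscr J$ and the constraints are invariant under the addition of a common rigid motion, so we may assume $r_1=0$.

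Say that a linear form $f(r_2,\dots,r_n)$ is {\em available} at $(y,\xi)$ if there is a system of elementary constraints, solvable for all $r_2,\dots,r_n$, which forces $\xi\cdot r(y)=f$ for one of its unknowns $r$. Given a basis $(\xi_i)$ of $\RR^N$ and unknowns $r^{(i)}$, we may always add a new unknown $r'$ subject to
\[
\xi_i\cdot r'(y)=\xi_i\cdot r^{(i)}(y),\qquad1\leq i\leq N.
\]
Suppose that $f$ is available at $(y,\xi)$, and let $\xi\cdot w=1$. Take $\xi_1=\xi$, $r^{(1)}=r$, and $\xi_i\perp w$, $r^{(i)}=r_1$ for $i\geq2$. This forces $r'(y)=fw$. Hence every multiple of $f$ is available at $(y,\xi')$ for $\xi'$ not parallel to $\xi$, and, by repeating the argument, for all $\xi'\ne0$. Since $\xi\cdot r$ is constant along $y+\RR\xi$, availability does not depend on $y\in B$ either. If $f_1$ and $f_2$ are available, we can force $e_1\cdot r'(y)=f_1$ and $e_2\cdot r'(y)=f_2$, so that $f_1+f_2$ is available at $(y,e_1+e_2)$. The forms $\xi\cdot r_i(y)$ span all linear forms, so all of them are available. Finally, the constraint $\xi\cdot(r-r_1)(y)=0$ imposes $f=0$. Doing this for a basis of the annihilator of $\mathscr J$ proves the claim.

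\par\smallskip\noindent{\it Reduction to rigid clusters.}
A {\em cluster} is a finite set of joints whose displacements are required to be the restriction of a rigid motion. All the joints below are chosen distinct. To each unknown $r$ we associate a cluster $\mathscr C_r\subset B$. For each constraint $\xi\cdot(r-r')(y)=0$ we pick two joints $x,x'$ on $B\cap(y+\RR\xi)$. We put $x$ in $\mathscr C_r$ and $x'$ in $\mathscr C_{r'}$, and we add the cluster $\{x,x'\}$, which expresses exactly this constraint.

For each $P_i$, take a chain of overlapping open balls $B_0,\dots,B_q=B$, where $B_0$ is the handle of $P_i$ in $Y^+$ and the other balls lie in $O$. Choose the $N+1$ anchors in $B_0$, and a group of $N+1$ affinely independent joints in each $B_{l-1}\cap B_l$. Any two consecutive groups, starting with the anchors, form a cluster, and the last group is added to $\mathscr C_{r_i}$. This transmits the motion of $P_i$ to $\mathscr C_{r_i}$.

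\par\smallskip\noindent{\it The bars.}
Each cluster lies in one of the balls above. We add $N$ new joints in that ball, and connect them by bars to each other and to every joint of the cluster. In general position they form a nondegenerate simplex with each joint of the cluster. The flexes of these bars are then exactly the rigid motions. This gives (ii) and (iii). We add the new joints one at a time, each outside the finitely many lines through two points which are already joints or crossings. This gives (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
It is enough to consider real fields, and $\R$ is invariant under the addition of constants. If the lemma fails, there are $T_n\to\infty$ and $u_n\rightharpoonup u$ in $H^1(Y;\RR^N)$ such that $T_n\int_{Z_{\rm st}}G(u_n)$ is bounded and $\R(u_n)$ is bounded away from $0$. By compactness of the traces, $\R(u)>0$.

Write $U_n$ for the mollification of $u_n$ at the scale $h(T_n)$, so that $U_n\to u$ in $L^2_{\rm loc}(Y)$. Let $B$ be a ball compactly contained in the interior of a pad $P$. By Lemma~\ref{blocks}(iii),
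\begin{equation}\label{seg}
\big(U_n(x')-U_n(x)\big)\cdot(x'-x)\to0
\end{equation}
uniformly for $x,x'\in B$. So $(u(x')-u(x))\cdot(x'-x)=0$ a.e.\ in $B\times B$, and $u$ is rigid in $B$. As the interior of $P$ is connected, $u$ equals a rigid motion $r_P$ on $P$. If $B$ is centered at an anchor $x$, then \eqref{seg} shows that $x'\mapsto(r_P(x)-U_n(x))\cdot(x'-x)$ tends to $0$ in $L^2(B)$. Hence $U_n(x)\to r_P(x)$.

Limit \eqref{seg} also holds for each bar $[x,x']$. So the values of $U_n$ at the joints differ from a flex by a quantity which tends to $0$. The restrictions of the flexes to the anchors form a closed subspace, and Lemma~\ref{linkage}(ii) gives $(r_P)=(J_P\alpha)$ for some $\alpha$. Then $\alpha=\alpha(u)$ and $\R(u)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
Let $\alpha(y):=My$ with $M$ symmetric. All the motions $J_P\alpha$ are translations. Choose a corresponding flex $(U_x)$, linearly in $M$. We first construct a smooth field $w_0$, linear in $M$ and independent of $\gamma,\beta,T,t$, such that $w_0-My$ is periodic and $e(w_0)=0$ on the bars.

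Near a central or a face box, set $w_0:=Mp$. Near a spring box of center $z$, set
\[
w_0:=\tfrac12d^{1-N}\ell_K(M)\,\chi_0\big((y_1-z_1)/d\big)\,e_1,
\]
where $\chi_0$ is smooth, odd, and equal to $1$ on $[\frac12,\infty)$. Near a joint $x$ outside the boxes, set $w_0:=U_x$. On each bar the flex has a well defined axial component. Near a crossing outside the boxes, let $w_0$ be a constant vector with the axial components of the two bars. This is possible by Lemma~\ref{linkage}(i).

Consider a bar with unit vector $n$, abscissa $s$ and transverse variable $y^\perp$. By Lemma~\ref{linkage}(iii), all the constant vectors prescribed along it have the same axial component. We interpolate them by a smooth function $U(s)$ with $n\cdot U$ constant, and set
\[
w_0:=U(s)-\big(U'(s)\cdot y^\perp\big)n
\]
in a thin tube around the bar. The gradient of this field is skew on the bar. The function $w_0-My$ extends periodically to a neighborhood of all the translates of the boxes and bars, because the points $p$ of two opposite face boxes differ by $e_j$. We multiply it by a periodic cut-off function to define $w_0$ everywhere.

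Next, let $\chi_\gamma(s):=\max(-1,\min(1,s/\gamma))$. For each spring box we add to $w_0$ the field
\[
\tfrac12d^{1-N}\ell_K(M)\,\zeta(y)\,(\chi_\gamma-\chi_0)\big((y_1-z_1)/d\big)\,e_1,
\]
where $0\leq\zeta\leq1$ equals $1$ on the box and is supported in a small neighborhood of it. This term vanishes near the bars. The resulting field $w$ is constant on each pad, and satisfies
\[
\int_K\dive w=\ell_K(M),\qquad\|\nabla w\|^2\leq(C\kappa+C_*)|M|^2,
\]
where we used \eqref{frame}.

Finally, let $u:=w$ in the stiff blocks, $u:=w^\natural$ in the soft blocks, and $u:=w^\natural+\ell_K(M)\Psi_K$ in the chambers. Then $u-My$ is periodic, $\|\omega(u)\|\leq C\|\nabla w\|$, and $\dive u=\ell_K(M)1_{B_K}/|B_K|$ in $K$. Moreover, $G(u)=0$ except in the stiff blocks outside the pads. These have total volume at most $C_*h^{N-1}$, and $|e(w)|\leq C_*h|M|$ on them. Since $Th^{N+1}\leq1$, we get $E^+(u)\leq(C\kappa+C_*)|M|^2$. By \eqref{EE},
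\[
\LL^0_tM:M\leq E(u)\leq E^+(u)-\QQ_tM:M-\N(M),
\]
which proves the lemma.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{blocks}]
It is enough to treat real fields. In (i) and (ii) we may assume by scaling that $Q=Y$.

\par\medskip\noindent{\it (i), soft block.}
The argument rests on an overdetermined problem with flat boundary, as in \cite{GR}. If the inequality fails, there are $u_n$ of mean zero with
\[
\|\dive u_n\|=1,\qquad\|\nabla u_n\|^2\leq2,\qquad\int_Q\big(|\omega(u_n)|^2+G(u_n)\big)\to0.
\]
By \eqref{necas} in $Q'$, up to a subsequence $\dive u_n$ converges strongly in $L^2(Q)$ to $N\vartheta1_{Q'}$, with a constant $\vartheta\neq0$. The weak limit of $u_n$ is a gradient $\nabla\phi$, where $\phi\in H^2(Q)$ is harmonic in $Q\setminus\overline{Q'}$. Up to an affine function, $\phi=\frac\vartheta2|y|^2$ in $Q'$. For $i=1,2$ the function
\[
\phi-\frac\vartheta2|y|^2+\frac{N\vartheta}2\Big(y_i-\frac14\Big)^2
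\]
is harmonic in the connected set $Q\setminus\overline{Q'}$, and has zero Cauchy data on the face $\{y_i=\frac14\}$ of $Q'$. So it vanishes identically. Comparing $i=1$ and $i=2$ gives $\vartheta=0$, a contradiction.

\par\medskip\noindent{\it (i), stiff block.}
Let $f(r)$ be the mean of $\dive u$ on the ball $\{|y|<r\}$. It equals $N/r$ times the mean of $u\cdot n$ on the sphere $\{|y|=r\}$. Differentiating, we find that $f'(r)$ is $\frac{N^2}{(N-1)r}$ times the mean of $e^d(u)n\cdot n$ on this sphere. Hence
\[
|f(\tfrac12)|\leq|f(\rho)|+C\int_{\rho<|y|<1/2}|y|^{-N}|e^d(u)|\,dy\leq C\rho^{-N/2}\Big(\int_QG(u)\Big)^{1/2}.
\]
The same bound follows for the mean of $\dive u$ on $\{\rho<|y|<\frac12\}$. Together with \eqref{necas} in $Q\setminus\overline{Q'}$ and $\rho^{-N}\leq T$, this gives $\int_Q|\dive u|^2\leq C\int_Q(|\omega(u)|^2+TG(u))$.

\par\medskip\noindent{\it (ii).}
Let $\zeta\in C^\infty_c(Q)$ be equal to $1$ on $Q'$, and let $\vartheta:=(N|Q'|)^{-1}\int_Q\dive u$. The divergence of $u':=(1-\zeta)u+\zeta(\langle u\rangle_Q+\vartheta y)$ has mean zero on $Q\setminus\overline{Q'}$. We obtain $u^\natural$ by subtracting from $u'$ a field of $H^1_0(Q\setminus\overline{Q'};\RR^N)$ with the same divergence in this set, given by a bounded right inverse of the divergence.

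\par\medskip\noindent{\it (iii).}
Let $n$ be the unit vector of the segment. Consider first a stiff block of side $1$, and set $\theta:=|Q'|$. Let $\phi$ be a periodic solution of $\Delta\phi=\theta^{-1}1_{Q'}-1$. Then $\nabla\phi$ is bounded and $\|\nabla^2\phi\|_{L^2(Q)}\leq\theta^{-1/2}$. Moreover, $|(\nabla^2\phi)^d|\leq C$ in $Q'$. Indeed, near the origin the periodic Green function differs from the Newtonian kernel by a smooth function, and inside a ball the Hessian of its Newtonian potential is a multiple of $I_N$. We have
\begin{equation}\label{stress}
n\otimes n=\Pi+\frac{1_{Q'}}{N\theta}I_N-\frac{\Delta\phi\,I_N-\nabla^2\phi}{N-1},\qquad\Pi:=(n\otimes n)^d-\frac{(\nabla^2\phi)^d}{N-1},\tag{A.1}
\end{equation}
with $\|\Pi\|_{L^2(Q)}\leq C\theta^{-1/2}$ and $\|\Pi\|_{L^2(Q')}\leq C\theta^{1/2}$. Let $\tau:=T^{1/2}$ if $N=2$, and $\tau:=T$ if $N\geq3$. We claim that
\begin{equation}\label{oneblock}
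\Big|\int_Q\Big(\Pi+\frac{1_{Q'}}{N\theta}I_N\Big):\nabla u\Big|^2\leq\frac C\tau\int_Q\big(|\nabla u|^2+TG(u)\big).\tag{A.2}
\end{equation}
All the contributions except $\int_{Q'}\Pi:\nabla u$ are bounded by $C\theta^{-1/2}(\int_QG(u))^{1/2}$, and $\theta T\geq c\tau$.

If $N=2$, the remaining term is at most $C\theta^{1/2}\|\nabla u\|_{L^2(Q)}$, and $\theta=\pi/\tau$.

If $N\geq3$, the ball $Q'$ is fixed, and we use the trace-free Korn inequality \cite{Dain} on the Lipschitz domain $Q\setminus\overline{Q'}$. It provides a polynomial field $q$ with $e^d(q)=0$ and $\|u-q\|_{H^1(Q\setminus Q')}\leq C\|e^d(u)\|_{L^2(Q\setminus Q')}$. In $Q'$ the matrix $\Pi$ is symmetric, trace free and divergence free. So $\int_{Q'}\Pi:\nabla u=\int_{Q'}\Pi:\nabla(u-q)$ depends only on the trace of $u-q$ on $\partial Q'$, and is bounded by $C(\int_QG(u))^{1/2}$. This proves \eqref{oneblock}.

We return to blocks of side $\delta$. Denoting the mollifier by $\varrho_h$, we have
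\[
n\cdot\big(u^h(x')-u^h(x)\big)=\int\psi\,(n\otimes n):\nabla u\,dy,\qquad\psi(y):=\int_0^{|x'-x|}\varrho_h(x+sn-y)\,ds.
\]
The function $\psi$ is supported in $Z$, with $\|\psi\|^2\leq Ch^{1-N}$ and $|\nabla\psi|\leq Ch^{-N}$. We insert \eqref{stress}, rescaled to the grid. Let $g$ be the rescaled field $\delta\nabla\phi(\cdot/\delta)$, centered on the blocks. Up to a constant factor, the last term of \eqref{stress} contributes
\[
\sum_{i,j}\int\psi\,(\partial_ig_i\,\partial_ju_j-\partial_jg_i\,\partial_iu_j)=-\sum_{i,j}\int g_i\,(\partial_i\psi\,\partial_ju_j-\partial_j\psi\,\partial_iu_j).
\]
This is at most $C_T\delta\|\nabla u\|_{L^2(Z)}$, where $C_T$ depends only on $N$ and $T$. In the other terms we replace $\psi$ by its mean on each block, with an error of the same form. Then \eqref{oneblock} and the Cauchy-Schwarz inequality give
\[
\big|n\cdot\big(u^h(x')-u^h(x)\big)\big|^2\leq C\Big(\frac1{\tau h^{N-1}}+C_T^2\delta^2\Big)\int_Z\big(|\nabla u|^2+TG(u)\big).
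\]
Now $\tau h^{N-1}$ equals $T^{1/10}$ if $N=2$, and $T^{3/(2N+1)}$ if $N\geq3$. It remains to choose $\delta(T)\leq h$ such that $C_T\delta(T)\leq1/T$.
\end{proof}

\end{document}
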